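# Conformally invariant quantization for spinning particles: curved manifolds, all weights and all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michel proved that the conformally equivariant quantization of the supercotangent bundle exists and is unique on conformally flat spin manifolds of even dimension, outside a set of critical weights. We remove the assumptions of flatness and even dimension. In every dimension $n\ge3$ and for every order, we determine all weights for which the quantization exists, including the resonant ones. The answer is the same for curved manifolds as for flat space. We also find the exact all-order critical set for curved quantization between any two irreducible conformal bundles.

## 1. Introduction

### 1.1 Setting

Let $M$ be a conformal spin manifold of dimension $n\ge3$ and any signature, with complex spinor bundle $S$. For odd $n$ we take $S$ to be the sum of the two irreducible Clifford modules, so that Clifford multiplication $\gamma$ is faithful. We use $\gamma_a\gamma_b+\gamma_b\gamma_a=2g_{ab}$ and $\gamma_{ab}=\frac12[\gamma_a,\gamma_b]$. We identify the Clifford and exterior algebras by skew-symmetrization, and omit the normalizing constants of [M].

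Let $\mathsf D$ be the space of differential operators $\Gamma(S\otimes|\Lambda|^\lambda)\to\Gamma(S\otimes|\Lambda|^\mu)$ with Clifford coefficients, where $|\Lambda|^\lambda$ denotes $\lambda$-densities. Put
$$N=n(\mu-\lambda),\qquad \mathsf T_{i,\kappa}=\Gamma\big(\mathrm{Sym}^iTM\otimes\Lambda^\kappa T^*_{\mathbb C}M\otimes|\Lambda|^{(N-\kappa)/n}\big).$$
Elements of $\mathsf T=\bigoplus\mathsf T_{i,\kappa}$ are polynomials in even variables $p_a$ and odd variables $\xi_a$. A metric $g$ gives a bijection
$$\mathrm{op}_g:\mathsf T\to\mathsf D,\qquad \sigma\mapsto\gamma(\sigma^{a_1\dots a_i})\nabla_{a_1}\cdots\nabla_{a_i}.$$

The *order* $i$ and the *Hamiltonian order* $2i+\kappa$ define two conformally invariant filtrations of $\mathsf D$. The graded space of the first is $\mathsf T$. The graded space $\mathsf S$ of the second is the space of Hamiltonian symbols. A metric identifies it with weighted functions on the supercotangent bundle [M, §2]. It inherits the order filtration, again with graded space $\mathsf T$.

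Fix $1\le k\le\infty$. We consider three kinds of linear differential operators, each preserving the order filtration and inducing the identity on $\mathsf T_{\le k}$:

* an *ordinary quantization* $\mathsf Q:\mathsf T_{\le k}\to\mathsf D_{\le k}$;
* a *superization* $\mathfrak S:\mathsf T_{\le k}\to\mathsf S_{\le k}$, which also preserves the Hamiltonian degree;
* a *Hamiltonian quantization* $\mathcal Q:\mathsf S_{\le k}\to\mathsf D_{\le k}$, which is also a right inverse of the Hamiltonian symbol maps.

The condition that $\mathcal Q$ induce the identity on $\mathsf T$ is used implicitly in [M, Theorems 4.5 and 5.3]. Uniqueness requires it, because the fibrewise map $(p\cdot\partial_\xi)(\partial_p\cdot\partial_\xi)$ is invariant for every weight.

Such a map is *equivariant* if it is defined on flat $\mathbb R^n$ and commutes with the conformal Lie algebra. It is *natural* if it is defined on all conformal spin manifolds of the given signature by a universal formula, polynomial in the curvature and its covariant derivatives, and does not depend on the metric chosen in the conformal class. Natural maps are equivariant on $\mathbb R^n$.

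### 1.2 Previous results

For even $n$, Michel [M, Theorem 4.5, Corollary 4.8] proved that equivariant $\mathfrak S$ and $\mathcal Q$ exist and are unique for $N$ outside a subset of the positive integers. He also computed the flat superization, classified the weights for $k=1$, and gave a curved formula for $k=1$ [M, §5]. He constructed a flat quantization at the weights of the Dirac operator in [M, §6.4].

For operators on densities, generic existence and uniqueness are due to Duval, Lecomte and Ovsienko [DLO]. Šilhan [Š] constructed a natural quantization outside an explicit set. Michel [M2] proved that this set is minimal and classified the flat resonances. For general bundles, [M2] characterizes flat unique existence by the absence of invariant operators between symbols. It leaves the resonance problem open beyond densities.

Natural ordinary quantizations for general bundles were constructed by Čap and Šilhan [ČŠ], and for tensors by Mathonet and Radoux [MR]. Both exclude weights at which certain eigenvalues of the quadratic Casimir operator coincide. Kroeske [K] introduced higher curved Casimir operators to construct invariant pairings, and left open whether his exclusions are needed.

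### 1.3 Results

Define
$$I_k=\{1,2,\dots,n+2k-1\}\ \cup\ \{\tfrac n2+c:\ c\in\mathbb Z,\ 1\le c\le k-1\},$$
$$J_k=\{2,3,\dots,n+2\lfloor\tfrac{k-1}2\rfloor\}\ \cup\ \{n,n+2,\dots,n+2k-2\}.$$
For $k=\infty$ the upper bounds are dropped. Call $(\lambda,\mu)$ *$k$-resonant* if $(n\lambda,n\mu)$ is one of the following:

* **(a)** $\big(\frac{n-1}2,\frac{n+1}2\big)$;
* **(b)** $\big(\frac12-j,\ n+j-\frac12\big)$, where $j$ is an integer with $j\le k\le2j$;
* **(c)** $\big(-\frac12,\frac{n+1}2\big)$ or $\big(\frac{n-1}2,\ n+\frac12\big)$, where $n$ is odd and $k\ge2$.

**Theorem 1.** *Let $n\ge3$, $1\le k\le\infty$ and $\lambda,\mu\in\mathbb R$. The following are equivalent:*

1. *an equivariant Hamiltonian quantization of order $k$ exists;*
2. *a natural Hamiltonian quantization of order $k$ exists;*
3. *$N\notin I_k$, or $(\lambda,\mu)$ is $k$-resonant.*

*When it exists, the equivariant quantization is unique if and only if $N\notin I_k$. The same statements hold for ordinary quantizations.*

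*A natural superization of order $k$ exists if $N\notin J_k$, and no equivariant one exists if $N\in J_k$. The equivariant superization is unique if $N\notin I_k$.*

For $k=\infty$, the setting of Michel's main theorem, there is thus exactly one resonant pair in even dimension and exactly three in odd dimension.

The conformal invariance of $\mathfrak S$ and $\mathcal Q$ does not contradict [M, Theorem 5.9]. There $\mathsf S$ is identified with tensors, and that identification depends on $g$.

An irreducible conformal bundle is labelled by $(\Delta,r)$. Here $r=(r_1,\dots,r_m)$, with $m=\lfloor n/2\rfloor$, is a highest weight of $\mathfrak{so}(n,\mathbb C)$. The *weight* $\Delta$ equals $n\lambda$ on $|\Lambda|^\lambda$ and on $S\otimes|\Lambda|^\lambda$, and equals $1$ on $T^*M$.

**Theorem 2.** *Let $E=(\Delta_E,r^E)$ and $F=(\Delta_F,r^F)$ be irreducible. Put $N=\Delta_F-\Delta_E$, $s=r_1^E+r_1^F$, and*
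$$I(s)=\{2-s,3-s,4-s,\dots\}\ \cup\ \{t\in\tfrac n2+s+\mathbb Z:\ t>\tfrac n2\}.$$
*If $N\notin I(s)$, the differential operators from $E$ to $F$ admit a natural ordinary quantization in all orders, and the equivariant one is unique. If $N\in I(s)$, existence or uniqueness already fails on $\mathbb R^n$.*

The new content is the classification of weights for spinors in all orders $k\ge2$, together with existence on curved manifolds for the exact sets of weights above.

The quadratic Casimir alone does not give these sets. For example, its eigenvalues on vector symbols of odd order $i$ and on scalar symbols of order $0$ coincide at $N=\frac{n+i}2+\frac{n-1}{2i}$. This value lies outside $I_\infty$ for every $i\ge n$.

## 2. Natural quantization at non-critical weights

We combine the splitting construction of [ČSo], the higher Casimirs of [K, §5.2], and the semiholonomic modules of [ES], which also underlie [MR].

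Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be the complexified conformal algebra, where $\mathfrak g_{\pm1}$ has weight $\pm1$. Put $\mathfrak p=\mathfrak g_0\oplus\mathfrak g_1$. Let $\mathcal G\to M$ be the normal Cartan bundle [ČSl]. Its structure group $P$ has Levi factor $G_0=\mathbb R_+\times\mathrm{Spin}$. For a $P$-module $W$, write $\Gamma(W)=C^\infty(\mathcal G,W)^P$.

The Cartan connection assigns a vector field $\hat X$ on $\mathcal G$ to each $X\in\mathfrak g$, and
$$[\hat X,\hat Y]=\widehat{[X,Y]}\qquad\text{for }X\in\mathfrak p,\ Y\in\mathfrak g.\tag{1}$$
By composition, each $v$ in the tensor algebra $T(\mathfrak g)$ gives an operator $\hat v$. Invariant operators built from these and from $P$-module maps are natural.

For $R=(\Delta,r)$ put
$$\chi(R)=(l_0;l_1,\dots,l_m),\qquad l_0=\Delta-\tfrac n2,\qquad l_a=r_a+\tfrac n2-a\quad(a\ge1).$$
Then $l_1>\dots>l_{m-1}>|l_m|$. The centre $Z(\mathfrak g)$ of the enveloping algebra acts on sections of $R$ over the flat model by a character. By Harish-Chandra's theorem, two such characters agree exactly when the vectors $\chi$ are Weyl conjugate. This means that they differ by a signed permutation, with an even number of sign changes if $n$ is even.

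Say that $R$ is *linked to* $R'$ if their characters agree and $R'$ occurs in $\mathrm{Sym}^e\mathfrak g_1\otimes R$ for some $e\ge1$. A nonzero equivariant operator $\Gamma(R)\to\Gamma(R')$ of positive order forces linkage, as its symbol shows.

We will often use the standard fact that each highest weight of $V_r\otimes V$, with $V_r$ irreducible of highest weight $r$, is $r$ plus a weight of $V$.

**Lemma 3.** *Let $R$ be an irreducible $G_0$-submodule of a finite-dimensional $P$-module. Put $W_+=\sum_{e\ge1}\mathfrak g_1^eR$ and $W=R\oplus W_+$. If $R$ is linked to no constituent of $W_+$, the projection $\Gamma(W)\to\Gamma(R)$ has a natural right inverse.*

*Proof.* Represent $z\in Z(\mathfrak g)$ by an invariant element of $T(\mathfrak g)$, using symmetrization. Then $\hat z$ commutes with the principal $P$-action. It therefore acts on sections of every associated bundle, compatibly with submodules and quotients.

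Using only (1), rewrite $\hat z$ as a sum of words of weight zero, with letters in the order $\mathfrak g_{-1},\mathfrak g_0,\mathfrak g_1$. Each word either has all its letters in $\mathfrak g_0$ or ends with a letter of $\mathfrak g_1$. Words of the second kind kill sections of an irreducible bundle, and words of the first kind act algebraically. So on an irreducible bundle $\hat z$ acts by the same scalar as in the flat case.

Let $R_1,\dots,R_t$ be the composition factors of $W_+$. Each occurs in some $\mathrm{Sym}^e\mathfrak g_1\otimes R$ with $e\ge 1$, so its character differs from that of $R$. Choose $z$ whose scalar $c$ on $R$ differs from each of its scalars $c_\nu$ on $R_\nu$. The operator
$$\prod_{\nu=1}^t\frac{\hat z-c_\nu}{c-c_\nu}$$
on $\Gamma(W)$ kills $\Gamma(W_+)$ and induces the identity on $\Gamma(R)$. It descends to the required right inverse. ∎

Let $E$ and $F$ each be a sum of irreducible modules of a single weight. Call a submodule $R\subset\mathrm{Sym}^i\mathfrak g_{-1}\otimes\mathrm{Hom}(E,F)$ *quantizable* if there is a natural map assigning to each $\sigma\in\Gamma(R)$ an operator of order $\le i$ with principal symbol $\sigma$.

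**Lemma 4.** *An irreducible such $R$ is quantizable if it is linked to no constituent of $\mathfrak g_{-1}^{\otimes i'}\otimes\mathrm{Hom}(E,F)$ for $0\le i'<i$.*

*Proof.* Let $\bar U$ be the quotient of $T(\mathfrak g)$ by the relations (1). In the semiholonomic Verma module $\bar U\otimes_{U(\mathfrak p)}E^*$, the words of length at most $i$ span a $P$-module $\bar V_i$. As a $G_0$-module, $\bar V_i=\bigoplus_{i'\le i}\mathfrak g_{-1}^{\otimes i'}\otimes E^*$ [ES].

For $\psi\in\Gamma(E)$, the map $v\otimes\varepsilon\mapsto\hat v\langle\varepsilon,\psi\rangle$ is well defined on $\bar V_i$ and is $P$-equivariant. Hence each section of $\bar V_i\otimes F$ naturally defines an operator $\Gamma(E)\to\Gamma(F)$ of order $\le i$. Its principal symbol is the symmetrization of the component of length $i$.

Embed $R$ in $\bar V_i\otimes F$ as symmetric tensors and apply Lemma 3. ∎

**Lemma 5.** *Let $s\in\frac12\mathbb Z_{\ge0}$, and let $R=(N-i,r)$ be linked to $R'=(N-i',r')$, where $0\le i'<i$. Suppose that all entries of $r,r'$ lie in $s+\mathbb Z$, that $r_1\le i+s$, and that $r'_1\le i'+s$. Then one of the following holds:*

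* *(I) $N\in s+\mathbb Z$ and $i-i'+1-s\le N\le n+i+i'+s-1$;*
* *(II) $N=\frac12(n+i+i')$, and $N\in s+\mathbb Z$ if $n$ is even.*

*In particular $N\in I(s)$. If $s=1$ and $i\le k$, then $N\in I_k$.*

*Proof.* Suppose $|l_0|\ne|l_0'|$. Then $|l_0|=|l'_a|$ and $|l_0'|=|l_b|$ for some $a,b\ge1$. This gives $N\in s+\mathbb Z$ and
$$i+\tfrac n2-N\le l_1'\le i'+s+\tfrac n2-1,\qquad N-i'-\tfrac n2\le l_1\le i+s+\tfrac n2-1.$$
So (I) holds.

Otherwise $l_0'=-l_0>0$, which gives $N=\frac12(n+i+i')$, and $|l_a'|=|l_a|$ for all $a$. If $n$ is even, the Weyl group preserves the product of the coordinates, so $r'-r=(0,\dots,0,-2r_m)$. This is a weight of $\mathrm{Sym}^{i-i'}\mathbb C^n$. Hence $i-i'\equiv2r_m\equiv2s \pmod 2$, and (II) holds.

In case (II) we have $2N\in\mathbb Z$, $N\ge2$ and $N>n/2$, so $N\in I(s)$. If moreover $s=1$ and $i\le k$, then either $N$ is an integer in $[2,n+2k-1]$, or $i+i'=2c$ with $1\le c\le k-1$. In case (I) the final assertions are immediate. ∎

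We use two standard families of invariant operators.

**(F1)** For every $r$ and $j\ge1$ there is a natural operator of order $j$,
$$(1-j-r_1,\ r)\longrightarrow\big(1-r_1,\ r+(j,0,\dots,0)\big),$$
whose symbol is the Cartan projection. This is the first BGG operator [ČSS]. In the flat case, the dual map of generalized Verma modules has a finite-dimensional irreducible cokernel. Its highest weight is $(j+r_1-1,r_1,\dots,r_m)$, up to the sign of the last entry [L].

**(F2)** If $n$ is odd, $\Delta>n/2$ and $\Delta\in\frac n2+r_1+\mathbb Z$, there is a nonzero equivariant operator $(n-\Delta,r)\to(\Delta,r)$ of order $2\Delta-n$ [BC, ES].

*Proof of Theorem 2.* Every constituent of $\mathfrak g_{-1}^{\otimes i}\otimes\mathrm{Hom}(E,F)$ has weight $N-i$, entries in $s+\mathbb Z$, and $r_1\le i+s$. For $N\notin I(s)$, existence follows from Lemmas 4 and 5. If two equivariant quantizations differed, the leading symbol of their difference would give a nonzero equivariant operator between symbols that lowers the order. Lemma 5 excludes this.

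Now let $N\in I(s)$. It suffices to find a nonzero order-lowering equivariant operator $A$ on symbols, since any equivariant quantization $\mathsf Q$ then gives a second one, $\mathsf Q\circ(1+A)$. Choose a constituent $U\subset\mathrm{Hom}(E,F)$ with $r_1=s$.

Suppose $N=j+1-s$ for an integer $j\ge1$. Then (F1) maps the symbols $|p|^{2j}U$, of order $2j$, to the Cartan product in $\mathrm{Sym}^j\mathfrak g_{-1}\otimes U$.

Otherwise $n$ is odd, and (F2) gives an operator of order $2N-n$ with target $U$. Its symbol embeds its source in $\mathrm{Sym}^{2N-n}\mathfrak g_{-1}\otimes U$. ∎

## 3. Existence at the resonant weights

From now on $E$ and $F$ are the spinor modules of weights $n\lambda$ and $n\mu$, so $s=1$.

**Proposition 6.** *If $N\notin I_k$ or $(\lambda,\mu)$ is $k$-resonant, a natural ordinary quantization of order $k$ exists.*

*Proof.* It suffices to quantize symbols with values in $\mathrm{Hom}(E,F)$. For odd $n$ we then take the two diagonal blocks, which gives Clifford coefficients. If $N\notin I_k$, Lemmas 4 and 5 apply.

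In the resonant cases we factor through an invariant operator on $E$, following the idea of [M2] and [M, §6.4].

**Case (a).** Here $N=1$. The Fischer decomposition writes a symbol of order $i$ uniquely as $\sigma_0+\sigma_1\gamma(p)$. The term $\sigma_0$ lies in $F$ tensored with the Cartan product of $\mathrm{Sym}^i\mathfrak g_{-1}$ and $E^*$.

Quantize $\sigma_1$ as an operator from $F$ to $F$, which is possible because $0\notin I_\infty$. Composing with the conformally invariant Dirac operator quantizes $\sigma_1\gamma(p)$.

Each constituent $R$ of the space of the $\sigma_0$ has $r_1\ge i$. Suppose it is linked to a constituent $R'$ as in Lemma 4. Lemma 5 forces $i'=i-1$. Put $t=i+\frac n2-1$. Then $|l_0|=t$ and $l_1\ge t$, whereas $|l_0'|=t-1$ and $l_1'\le t$. So $\chi(R)$ has at least two entries of absolute value $\ge t$, and $\chi(R')$ has at most one. This is a contradiction, so $R$ is quantizable.

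**Twistor factorization.** Suppose $n\lambda=\frac12-j$. Let $\Theta_j:\Gamma(E)\to\Gamma(E_j)$ be the operator (F1), applied to each summand of $E$. Composition with its symbol gives a map
$$\mathrm{Sym}^{i-j}\mathfrak g_{-1}\otimes\mathrm{Hom}(E_j,F)\longrightarrow\mathrm{Sym}^i\mathfrak g_{-1}\otimes\mathrm{Hom}(E,F),\tag{2}$$
where the source is zero if $i<j$.

By (F1), the cokernel of (2) is $F$ tensored with one graded piece of a sum of $\mathfrak g$-modules of highest weights $(j-\frac12,\frac12,\dots,\pm\frac12)$. Every weight $(w_0,w_1,\dots)$ of these modules satisfies $|w_0|+|w_1|\le j$. On the piece in question $|w_0|=|i+\frac12-j|$, so $|w_1|\le2j-i-\frac12$. Therefore:

$(*)$ *The image of (2) contains every irreducible submodule with $r_1>2j-i$. For $i\ge2j$, the map (2) is onto.*

An irreducible $R$ in the image lifts to an isomorphic submodule $\tilde R$ of the source. If $\tilde R$ is quantizable, then so is $R$, by composition with $\Theta_j$.

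**Case (b).** Here $N=n+2j-1$. Let $R$ be an irreducible space of symbols of order $i\le k\le2j$. Then $l_0=\frac n2+2j-1-i\ge\frac n2-1$. The weights of $\mathrm{Hom}(E,F)$ have entries in $\{0,\pm1\}$, so $|r_a|\le1$ and $|l_a|\le\frac n2-1$ for $a\ge2$.

Suppose $R$ is linked to $R'=(N-i',r')$. Since $l_0'>l_0\ge|l_a|$ for $a\ge2$, we must have $l_0'=l_1$ and $l_1'=l_0$. Equivalently,
$$r_1=2j-i',\qquad r_1'=2j-i.\tag{3}$$

If $r_1\le2j-i$, then (3) is impossible, and $R$ is quantizable by Lemma 4.

Otherwise $R$ has a lift $\tilde R$ by $(*)$. For $j\le i'<i$, every constituent of $\mathfrak g_{-1}^{\otimes(i'-j)}\otimes\mathrm{Hom}(E_j,F)$ has weight $N-i'$ and satisfies
$$r_1'\ge(j+\tfrac12)-(i'-j)-\tfrac12=2j-i'>2j-i.$$
By (3), $\tilde R$ is linked to none of them. So Lemma 4 applies to $\tilde R$.

**Case (c).** Here $N=\frac n2+1$ is not an integer. By Lemma 5, linkage requires $(i,i')=(2,0)$. Thus symbols of order $i\ne2$ are quantizable.

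Let $n\lambda=-\frac12$. By $(*)$ with $j=1$, every irreducible $R$ of order $2$ has a lift $\tilde R$. Lemma 4 for $\tilde R$ involves only the constituents of $\mathrm{Hom}(E_1,F)$. These have $i'=1$ and $r_1'\le 2$, so Lemma 5 excludes linkage. Hence $R$ is quantizable.

The second pair in (c) follows by formal transposition. Indeed $S^*\cong S$, and transposition replaces $(\lambda,\mu)$ by $(1-\mu,1-\lambda)$. ∎

## 4. The Hamiltonian filtration

**Proposition 7.** *If a natural ordinary quantization of order $k$ exists, then so do a natural superization and a natural Hamiltonian quantization of order $k$.*

*Proof.* Write $\mathsf Q=\mathrm{op}_g\circ B_g$. Then $B_g$ is a universal operator between tensor bundles on oriented pseudo-Riemannian manifolds. Conformal invariance says that
$$B_{\hat g}=\mathrm{op}_{\hat g}^{-1}\,\mathrm{op}_g\,B_g$$
for conformally related metrics $g,\hat g$. The operator $\mathrm{op}_{\hat g}^{-1}\mathrm{op}_g$ is computed inside the Clifford algebra and does not involve the orientation. So we may average $B_g$ over the two orientations. By Weyl's theorem on orthogonal invariants, $B_g$ is then a linear combination of metric contractions.

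Let $\sigma\in\mathsf T_{i,\kappa}$, and consider the component of $B_g\sigma$ in $\mathsf T_{i-e,\kappa'}$, where $e\ge1$. It is a combination of complete contractions of
$$\nabla^{a}\sigma\otimes\nabla^{a_1}\mathrm{Riem}\otimes\dots\otimes\nabla^{a_t}\mathrm{Riem}$$
with $i-e$ copies of $p$ and $\kappa'$ copies of $\xi$. Invariance under constant rescaling of $g$ gives $a+\sum_\nu(a_\nu+2)=e$.

In a nonzero contraction, no two copies of $\xi$ are paired with each other. Moreover:

* at most one $\xi$ is paired with a $p$;
* at most $\kappa+1$ are paired with indices of $\sigma$;
* at most two are paired with the four indices of each Riemann tensor, by the first Bianchi identity;
* at most one is paired with each derivative index.

Hence $\kappa'\le\kappa+2+e$. The total number of indices is even, so $\kappa'\equiv\kappa\pmod2$. Together these give $\kappa'\le\kappa+2e$ for every $e\ge1$. Thus $\mathsf Q\sigma$ has Hamiltonian order at most $2i+\kappa$.

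Let $\mathfrak S\sigma$ be the Hamiltonian symbol of $\mathsf Q\sigma$ in degree $2i+\kappa$. This defines a natural superization. It is unipotent with respect to the order filtration, so it has a natural differential inverse. Then $\mathcal Q=\mathsf Q\circ\mathfrak S^{-1}$ is a natural Hamiltonian quantization. ∎

Write $\partial_a=\partial/\partial p_a$ and $d=\xi_a\partial_a$. From now on repeated indices are summed in a complex orthonormal frame.

**Lemma 8.** *The space $\mathsf S$ depends only on $N$. If $N\notin\mathbb Z$, a natural superization exists in all orders.*

*Proof.* Under $g\mapsto e^{2f}g$, the weighted spinor derivative $\nabla_a$ changes by a fixed multiple of $\gamma_{ab}\nabla_bf$, plus a scalar. The scalar does not affect Hamiltonian symbols. So the identification $\mathsf S\cong\mathsf T$ changes by the automorphism $\exp\big(c\,(\nabla_af)\,\xi_ad\big)$, where $c$ is a universal constant.

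This is the transformation law of the bundle associated to the $P$-module on which $\mathfrak g_1$ acts by a fixed multiple of the operators $\xi_ad$. That module depends only on $N$.

Since $d^2=0$, we have $\mathfrak g_1^2=0$ on this module. So for an irreducible $R$ of bidegree $(i,\kappa)$, the space $W_+$ of Lemma 3 lies in bidegree $(i-1,\kappa+2)$. By Lemma 5, linkage with $i'=i-1$ forces $N\in\mathbb Z$. For $N\notin\mathbb Z$, Lemma 3 therefore gives the superization. ∎

## 5. Obstructions on flat space

We work with polynomial symbols on $\mathbb R^n$, and identify $\mathsf T$, $\mathsf S$ and $\mathsf D$ using the flat metric. Put
$$\delta=n\lambda,\qquad\iota_a=\partial/\partial\xi_a,\qquad\mathcal E=p_a\partial_a,\qquad\Box=\partial_a\partial_a,\qquad q=|p|^2.$$

The conformal vector field $X_a=x_a\,x\cdot\partial_x-\frac12|x|^2\partial_{x_a}$ acts on spinors of weight $\delta$ by $X_a+\delta x_a+\frac12x_b\gamma_{ab}$. On the part of $\mathsf T$ of order $i$, which has weight $\Delta=N-i$, it acts by
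$$Z_a=X_a+\Delta x_a+x_bM_{ab},\qquad M_{ab}=p_a\partial_b-p_b\partial_a+\xi_a\iota_b-\xi_b\iota_a.$$
By the Leibniz rule (compare [M, §2.7]), it acts on $\mathsf D$ by $Z_a-K_a$, where
$$K_aA=C_aA+\tfrac12(\partial_bA)\gamma_{ab},\qquad C_a=(\mathcal E+\delta)\partial_a-\tfrac12p_a\Box.\tag{4}$$

For $a\ne b$, right Clifford multiplication by $\gamma_{ab}$ is $(\xi_a-\iota_a)(\xi_b-\iota_b)$. So $K_a=K_a^++K_a^0+K_a^-$, where the three terms change the $\xi$-degree by $2,0,-2$, and
$$K_a^+=\tfrac12\xi_ad,\qquad K_a^-=\tfrac12\iota_a\iota_b\partial_b.$$
On $\mathsf S$ the action is $Z_a-K_a^+$.

**Lemma 9.** *Let $A_a$ and $A_{ab}$ be symbols independent of $x$, homogeneous of the same order $i\le k$.*

1. *Suppose $Z_aA_a=0$. If an equivariant ordinary quantization, superization or Hamiltonian quantization exists, then respectively $K_aA_a=0$, $K_a^+A_a=0$ or $(K_a-K_a^+)A_a=0$.*
2. *Suppose $Z_aZ_bA_{ab}=0$. If an equivariant ordinary quantization exists, then $K_aK_bA_{ab}=0$.*

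*Proof.* Each map commutes with translations and dilations. So it preserves the $x$-independent symbols of each degree, and by its normalization it fixes them. Apply the intertwining relations and evaluate at $x=0$, where $Z_aA$ vanishes for every $A$. ∎

### 5.1 Test symbols

Fix $z\in\mathbb C^n\setminus\{0\}$ with $z\cdot z=0$, and put $u=z\cdot p$ and $\omega=z_ap_b\xi_a\xi_b$. For $\ell\ge1$ set
$$\tau=\tfrac n2+\ell-1,\qquad\theta=\frac{n+\ell-3}{n+2\ell-4},\qquad B_a=p_au^{\ell-1}-(1-\theta)z_a\,q\,u^{\ell-2}.$$
For $\ell=1$ we have $\theta=1$, and terms with the factor $1-\theta$ are absent. Differentiation gives
$$\Box B_a=0,\quad p_aB_a=\theta qu^{\ell-1},\quad\partial_aB_a=2\tau\theta u^{\ell-1},\quad d(\xi_aB_a)=2\tau(1-\theta)u^{\ell-2}\omega.\tag{5}$$

**Lemma 10.** *Regard $\Delta$ as a parameter in $Z_a$. Then*
$$Z_aB_a=0\qquad\text{if }\Delta=n+\ell-2,\tag{6}$$
$$Z_aZ_au^\ell=\frac{2\ell}{\tau}\,z_bZ_bZ_aB_a\qquad\text{if }\Delta=\tfrac n2-1.\tag{7}$$
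*For $\ell=0$, (7) holds with right side zero.*

*Proof.* All these expressions are harmonic in $p$, so it suffices to compute modulo $q$. Put $w=x\cdot p$ and $y=x\cdot z$. Then
$$Z_aB_a\equiv Z_a(p_au^{\ell-1})\equiv(\Delta-n-\ell+2)\,wu^{\ell-1}.$$
This proves (6).

Now let $\Delta=\frac n2-1$, so that $Z_aB_a\equiv-\tau wu^{\ell-1}$. We have
$$Z_au^\ell=\Delta x_au^\ell+\ell yp_au^{\ell-1}-\ell z_awu^{\ell-1}.$$
With $V=(\tau-1)ywu^{\ell-1}+\frac12|x|^2u^\ell$, the definition of $Z_a$ gives
$$Z_a(x_au^\ell)=0,\qquad Z_a(yp_au^{\ell-1})\equiv-V,\qquad z_aZ_a(wu^{\ell-1})=V.$$
So both sides of (7) are congruent to $-2\ell V$. For $\ell=0$ only the first of these three identities is needed. ∎

Both $d$ and multiplication by $q$ commute with $M_{ab}$. So we may apply either of them to the symbols in (6) and (7), keeping the same value of $\Delta$.

### 5.2 Integer weights

**Proposition 11.** *If $N\in J_k$, none of the three equivariant maps of order $k$ exists. If an equivariant ordinary or Hamiltonian quantization of order $k$ exists, then:*

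* *$N=1$ implies $\delta=\frac{n-1}2$;*
* *$N=n+2j-1$, with $1\le j\le k$, implies $\delta=\frac12-j$.*

*Proof.* For $N\in J_k$ we exhibit symbols $A_a$, homogeneous in $\xi$, with $Z_aA_a=0$ and $K_a^+A_a\ne0$. This excludes a superization. The Hodge star in $\xi$ commutes with $M_{ab}$ and exchanges $\xi_a\xi_b$ with $\iota_a\iota_b$ up to sign. Hence $Z_a(*A_a)=0$ and $K_a^-(*A_a)\ne0$. By Lemma 9, this excludes both quantizations.

First let $2\le N\le n+2\lfloor\frac{k-1}2\rfloor$. Since $n\ge3$, we can write $N=h+2t+1$ with $1\le h\le n-1$ and $1\le 2t+1\le k$. Take a constant form $\Omega\ne0$ of degree $h+1$, put $\iota_p=p_a\iota_a$, and let
$$A_a=q^t\iota_p\iota_a\Omega.$$
These symbols have weight $\Delta=h$. Since $M_{ab}\iota_a\Omega=-h\,\iota_b\Omega$, we have $Z_aA_a=0$. Also
$$K_a^+A_a=-\tfrac12d(\xi_aA_a)=\tfrac h2\,d(q^t\iota_p\Omega).$$
This is nonzero, because Cartan's formula gives $\iota_pd(q^t\iota_p\Omega)=(2t+1+h)\,q^t\iota_p\Omega$.

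The remaining elements of $J_k$ have the form $N=n+2\ell-2$ with $2\le\ell\le k$. Take $A_a=B_a$. Then $Z_aA_a=0$ by (6), and $K_a^+A_a\ne0$ by (5).

For $N=1$, take $A_1=p\cdot\xi$ and $A_a=0$ for $a>1$. The weight is $0$, so $Z_aA_a=0$. By (4),
$$K_aA_a=\big(\delta-\tfrac{n-1}2\big)\xi_1,\qquad K_a^+A_a=0.$$

For $N=n+2j-1$, take $\ell=j+1$ and $A_a=dB_a$. These symbols have order $j$, and $Z_aA_a=0$ by (6). Clearly $K_a^+A_a=0$. In (4) use $\gamma_{ab}=g_{ab}-\gamma_b\gamma_a$ and $(\partial_bA_a)\gamma_b=\Box B_a=0$. This gives
$$K_aA_a=\big(\delta+j-\tfrac12\big)\,d(\partial_aB_a)=2\tau\theta\big(\delta+j-\tfrac12\big)\,d(u^j).$$
Since $\tau\theta\ne0$, Lemma 9 completes the proof. ∎

### 5.3 Half-integer weights

**Proposition 12.** *Let $n$ be odd and $N=\frac n2+c$, where $c$ is an integer with $1\le c\le k-1$. If an equivariant ordinary or Hamiltonian quantization of order $k$ exists, then $c=1$ and $\delta\in\{-\frac12,\frac{n-1}2\}$.*

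*Proof.* By Lemma 8, a Hamiltonian quantization yields an ordinary one. Put $\ell=c-1$. The symbols $qu^\ell$ and $qB_a$ have order $c+1\le k$ and weight $\frac n2-1$. By (7) and Lemma 9,
$$K_aK_a(qu^\ell)=\frac{2\ell}\tau\,z_bK_bK_a(qB_a),\tag{8}$$
with right side zero if $\ell=0$.

We compute both sides. Put $\alpha=2\delta+2-n$ and $\beta=\delta+\ell$. For $H$ harmonic of degree $e$, formula (4) gives
$$C_a(qH)=\alpha p_aH+(\delta+e+1)\,q\,\partial_aH,\qquad C_a(p_aH)=\big((\delta+e)(n+e)-e\big)H.\tag{9}$$
Hence $C_aC_a(qu^\ell)=(n+2\ell)\alpha\beta u^\ell$. For scalar $A$, formula (4) also gives
$$K_aK_aA=C_aC_aA-\tfrac12p_a(\partial_b\Box A)\gamma_{ab}-\tfrac{n-1}4\Box A.$$
Since $\Box(qu^\ell)=2(n+2\ell)u^\ell$, we obtain
$$K_aK_a(qu^\ell)=(n+2\ell)\Big[\big(\alpha\beta-\tfrac{n-1}2\big)u^\ell+\ell u^{\ell-1}\omega\Big].\tag{10}$$

If $\ell=0$, then (8) says $(2\delta+2-n)\delta=\frac{n-1}2$. The roots are $-\frac12$ and $\frac{n-1}2$.

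Now let $\ell\ge1$, and note that $2\beta=\alpha+2\tau$. By (5) and (9),
$$K_a(qB_a)=C_a(qB_a)-\tfrac12d(q\,\xi_aB_a)=(n+2\ell)\,q\Big[\theta\beta u^{\ell-1}-\tfrac{1-\theta}2u^{\ell-2}\omega\Big].$$
In the Clifford algebra, $\omega^2=u^2$ and $(\partial_b\omega)z_a\gamma_{ab}=0$. Therefore (4) and (9) give
$$z_aK_a(qu^{\ell-1})=\alpha u^\ell+u^{\ell-1}\omega,\qquad z_aK_a(qu^{\ell-2}\omega)=\alpha u^{\ell-1}\omega+u^\ell,$$
the second identity being needed only for $\ell\ge2$. Using (10) and comparing the coefficients of $u^{\ell-1}\omega$ and $u^\ell$ in (8), we find
$$\tau=2\theta\beta-(1-\theta)\alpha,\qquad \alpha\beta-\frac{n-1}2=\frac\ell\tau\big(2\theta\alpha\beta-(1-\theta)\big).$$

The first equation is $(2\theta-1)(\alpha+\tau)=0$. As $2\theta-1=\frac{n-2}{n+2\ell-4}\ne0$, we get $\alpha=-\tau$ and $\beta=\tau/2$. The second equation becomes
$$\frac{\tau^2}2=\ell\theta\tau+\frac{\ell(1-\theta)}\tau-\frac{n-1}2.$$
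Both $2\tau$ and $n+2\ell-4$ are odd integers. So the left side has $2$-adic valuation $-3$, while the right side has valuation at least $-1$. This contradiction shows that $\ell=0$. ∎

## 6. Proof of Theorem 1

The set $I_k\setminus J_k$ consists of:

* $N=1$;
* $N=n+2j-1$ with $j\le k\le2j$;
* for odd $n$, $N=\frac n2+c$ with $1\le c\le k-1$.

**Quantizations.** Propositions 6 and 7 give (3)⇒(2). The implication (2)⇒(1) is immediate. Propositions 11 and 12, with the list above, give (1)⇒(3). These arguments cover both kinds of quantization.

**Superizations.** For $N\in J_k$ none exists, by Proposition 11. For $N\notin\mathbb Z$ a natural one exists, by Lemma 8. For any other $N$, we can choose $\lambda$ so that condition (3) holds. Propositions 6 and 7 then give a natural superization, and $\mathsf S$ depends only on $N$.

**Uniqueness.** Let $N\notin I_k$. Two distinct equivariant ordinary quantizations, or two distinct equivariant superizations, would give a nonzero order-lowering equivariant operator on $\mathsf T_{\le k}$. Lemma 5 excludes this. A Hamiltonian quantization $\mathcal Q$ is determined by the ordinary quantization $\mathcal Q\circ\mathfrak S$, so it is unique too.

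**Non-uniqueness.** In each resonant case there is a nonzero equivariant operator $A$ on $\mathsf T_{\le k}$ that lowers both the order and the Hamiltonian degree. We define it on one summand and extend it by zero.

* In case (a), $A$ is the exterior derivative, $f\,(p\cdot\xi)\mapsto\xi_a\partial_{x_a}f$.
* In case (b), $A$ is the divergence from trace-free symmetric tensors of rank $j+1$ to those of rank $j$, which is invariant at weight $n+j-1$. These tensors are embedded in $\mathsf T_{j,1}$ and $\mathsf T_{j-1,1}$ by $H\mapsto dH$.
* In case (c), $A$ is the Laplacian, $f|p|^2\mapsto\partial_{x_a}\partial_{x_a}f$, which is invariant at weight $\frac n2-1$.

Then $\mathsf Q\circ(1+A)$ and $\mathcal Q\circ\mathfrak S\circ(1+A)\circ\mathfrak S^{-1}$ are equivariant quantizations different from $\mathsf Q$ and $\mathcal Q$. ∎
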